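\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bl}{B\ell}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Self-Similar Filtration of the Knot Concordance Group}
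\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey and Leidy proposed that doubling operators make the knot concordance group a fractal. Their evidence was an injectivity and independence theorem for one family of iterated satellites. We prove such a theorem for arbitrary companion knots. For any admissible set of doubling operators we construct a filtration of the concordance group that each operator shifts by exactly one step, and we determine all linear relations among the values of the operators modulo each term. The result is a quotient of infinite rank on which the operators are similarities with linearly independent non-zero values. Inside the concordance group we obtain a subgroup that is freely generated under connected sum and doubling, and the operators are injective on all of its cosets. A single operator is admissible as soon as its axis has non-zero Blanchfield self-linking.
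\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two oriented knots in $S^3$ are \textbf{concordant} when they are the two ends of a smooth annulus in $S^3\times[0,1]$. Connected sum, which we write additively, makes the concordance classes into an abelian group $\cC$. Cochran, Orr and Teichner \cite{COT} equipped this group with the \textbf{solvable filtration}
$$
\cdots\subset\cF_{n+1}\subset\cF_{n.5}\subset\cF_n\subset\cdots\subset\cF_0\subset\cC .
$$
The group also carries many self-maps that are not homomorphisms. Let $\wt R$ be a ribbon knot, and let $\alpha$ be an unknotted circle in its complement having linking number zero with it. Tying a knot $K$ into the strands that pass through $\alpha$ produces a satellite $R(K)$. The function $R:\cC\to\cC$ is a \textbf{doubling operator}, with \textbf{pattern knot} $\wt R$ and \textbf{axis} $\alpha$. Its \textbf{self-linking} is the value of the classical Blanchfield form
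$$
b_R(t)=\Bl_{\wt R}(\alpha,\alpha)\in\Q(t)/\Q[t^{\pm1}].
$$

Cochran, Harvey and Leidy \cite{CHL} conjectured that many doubling operators are injective, so that $\cC$ is a fractal. Their main theorems concern the knots $R_n\circ\cdots\circ R_1(J)$, where the $R_i$ are \emph{robust} doubling operators and $J$ ranges over Arf invariant zero knots with suitably independent signatures. For strongly coprime sequences of Alexander polynomials, these knots are independent in $\cF_n/\cF_{n.5}$ \cite[Theorem 7.7]{CHL}. On the subgroup they generate, robust operators are injective, and those with coprime polynomials have disjoint images \cite[Theorem 8.1]{CHL}. These theorems do not show that the subgroup is preserved by the operators, so they cannot be iterated. They also say nothing about companions outside that subgroup.

Later work went in several directions. Franklin \cite{Fr} used the self-linking to distinguish two-fold satellites that differ only in an axis. Davis \cite{Da} and Cha \cite{Cha} found new independent families of iterated satellites. Cha and Kim \cite{CK} proved that $\langle R^n(\cC)\rangle/\langle R^{n+1}(\cC)\rangle$ has infinite rank whenever $b_R\neq0$. Operators that take infinitely many multiples of one knot to independent knots appear in \cite{DHMS,Li}. In all of these results the independent knots are built from specially chosen companions. Injectivity for all companions was proved by Cochran, Davis and Ray \cite{CDR}, for suitable versions of concordance, but their method requires non-zero winding number. Metric aspects of the conjecture are studied in \cite{CH,CHP}.

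Our goal is to treat all companions, for the following sets of operators.

\begin{defn}\label{def:admissible}
A set $\cR$ of doubling operators is \textbf{admissible} if
\begin{itemize}
\item[(a)] $b_R\neq0$ for each $R\in\cR$;
\item[(b)] $b_R(t^u)\neq\pm c^2\,b_{R'}(t^v)$ for all distinct $R,R'\in\cR$, all non-zero integers $u,v$ and all $c\in\Q$;
\item[(c)] only finitely many non-fibered knots occur as pattern knots.
\end{itemize}
\end{defn}

A single operator with $b_R\neq0$ is admissible. So is any finite set of robust operators with pairwise strongly coprime polynomials. Example~\ref{ex:infinite} is an infinite admissible set in which no two polynomials are strongly coprime. Asking that $\wt R$ be ribbon is harmless: for any winding number zero pattern $P$, the function $K\mapsto P(K)-P(0)$ is a doubling operator with the same self-linking.

\begin{thm}\label{thm:main}
Let $\cR$ be admissible. There is a filtration by subgroups $\cdots\subset\cH_2\subset\cH_1\subset\cH_0=\cC$, with $\cF_{n.5}\subset\cH_n$, having the following properties.
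\begin{itemize}
\item[1.] For every $n\geq0$, each $R\in\cR$ descends to a function $\cC/\cH_n\to\cC/\cH_{n+1}$, and $(R,K)\mapsto R(K)$ defines a monomorphism
$$
\bigoplus_{R\in\cR}\ \bigoplus_{0\neq K\in\cC/\cH_n}\Z\ \hookrightarrow\ \cC/\cH_{n+1}.
$$
\item[2.] There are knots $S_1,S_2,\ldots\in\cF_1$ that are linearly independent in $\cC/\cH_1$.
\end{itemize}
\end{thm}

The inner sum has one generator for \emph{every non-zero element} of $\cC/\cH_n$, not just for the members of an independent set. The conjectured fractal structure therefore exists on a quotient of $\cC$. Put $\overline\cC=\cC/\bigcap_n\cH_n$. For distinct $K,K'\in\overline\cC$ put $d(K,K')=2^{-n}$, where $n$ is the largest integer with $K-K'\in\cH_n$.

\begin{cor}\label{cor:quotient}
The group $\overline\cC$ has infinite rank. Each $R\in\cR$ descends to an injection $\overline\cC\to\overline\cC$ that multiplies all distances by exactly $1/2$. The elements $R(K)$, for $R\in\cR$ and $0\neq K\in\overline\cC$, are linearly independent.
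\end{cor}

The next two consequences take place in $\cC$ itself. Let $\cS$ be the smallest subgroup of $\cC$ that contains the $S_j$ and is mapped into itself by every $R\in\cR$.

\begin{cor}\label{cor:subgroup}
The knots $S_j$ and $R(K)$, for $R\in\cR$ and $0\neq K\in\cS$, are distinct and form a basis of $\cS$. The group $\cS$ embeds in $\overline\cC$, and for all $n\geq 0$
$$
\cS\cap\cH_n=\cS\cap\cF_{n.5}=\cS\cap\cF_{n+1}.
$$
\end{cor}

Thus two expressions formed from the $S_j$ by nesting sums, inverses and operators are concordant only if their equality follows from the abelian group axioms and $R(0)=0$. The exact solvable level of each expression can be read off. For example, $R(R'(S_1)+S_2)-R(S_2)$ has infinite order in $\cF_3/\cF_{3.5}$. The $S_j$ are themselves values of one robust operator, so the expressions without sums are iterated satellites of the kind studied in \cite{CHL}.

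\begin{cor}\label{cor:coset}
Let $K$ be any knot. Each $R\in\cR$ is injective on the coset $K+\cS$, and for $L,L'$ in this coset
$$
R(L)-R(L')\in\cF_{(n+1).5}\iff L-L'\in\cF_{n.5}.
$$
After at most one element is removed from the coset, the knots $R(L)$, for $R\in\cR$ and $L\in K+\cS$, are linearly independent in $\cC$.
\end{cor}

Topologically slice knots lie in every $\cF_n$, so these results hold for topological concordance too.

We do not prove that any doubling operator is injective on all of $\cC$. Our filtration depends on $\cR$, and its intersection contains the difference of any knot and its reverse. In the present generality some loss is unavoidable. Example~\ref{ex:sharp} shows that one cannot require $\bigcap\cH_n=0$, and that Theorem~\ref{thm:main} is false without (c).

Here is the strategy. As in \cite{CHL09,CHL}, we descend one level at a time, attaching infection cobordisms and using the isotropy of kernels under higher-order Blanchfield forms. An arbitrary companion has signature defects that we cannot compute, so we leave it in the boundary. We then keep track of the boundary components by the conjugacy classes of their meridians in a solvable group. This defines subgroups $\cN_n\subset\cC$ (Section~\ref{sec:bordisms}). Isotropy allows at most two companions in each class, which forces any relation to cancel in pairs (Section~\ref{sec:cancel}). To show that $\cN_1$ is not everything, we must also neutralize the uncontrolled higher-order modules of the pattern knots. In place of localization at polynomials we use series expansions and entropy (Sections~\ref{sec:algebra} and~\ref{sec:nontrivial}).

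\section{Bordisms over solvable groups and filtrations of $\cC$}\label{sec:bordisms}

\subsection{Review of higher-order invariants}

Write $M_K$ for the zero surgery on $K$ and $\cA(K)$ for the rational Alexander module. Write $K^r$ for the reverse of $K$ and $-K$ for the reverse of its mirror image. Then $M_{K^r}=M_K$ and $M_{-K}=-M_K$. Since the Blanchfield form is Hermitian, $b_R(t^{-1})=b_R(t)$.

A group $\G$ is \textbf{PTFA} if it has a finite series of normal subgroups with torsion-free abelian quotients. All our groups are countable. The ring $\Q\G$ is then a left and right Ore domain \cite[Proposition 2.5]{COT}, with skew field of fractions $\K=\K\G$. Modules are right modules unless we say otherwise. We use the following known facts.

\begin{prop}\label{prop:known}
Let $\phi$ denote a homomorphism from a fundamental group to a PTFA group $\G$.
\begin{itemize}
\item[1.] \cite[Propositions 2.9, 2.11]{COT} If $X$ is a finite connected complex with $\beta_1(X)=1$ and $\phi$ is non-trivial, then $H_0(X;\K)=H_1(X;\K)=0$. Hence circles and zero surgeries with non-trivial $\phi$ are $\K$-acyclic.

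\item[2.] \textup{(\cite{St}, applied to the kernel.)} Let $\G'\to\G$ be an epimorphism of PTFA groups. A matrix over $\Q\G'$ is injective if its image over $\Q\G$ is injective. Hence the Betti numbers of a finite free complex over $\K\G'$ are at most those over $\K\G$.

\item[3.] \textup{(\cite[Theorem 2.13]{COT}, \cite{Le}, \cite[Section 7]{CHL}.)} Let $Y$ be a closed oriented $\K$-acyclic $3$-manifold. Duality and the Bockstein map associate to $x\in H_1(Y;\Q\G)$ a class in $H^1(Y;\K/\Q\G)$. Its value on $y$ is the sesquilinear form $\Bl(x,y)\in\K/\Q\G$. If $Y=M_K$ and $\phi$ factors through $H_1(M_K)$, sending a meridian to $a\neq1$, then $H_1(Y;\Q\G)=\cA(K)\otimes_{\Q[t^{\pm1}]}\Q\G$ and
\begin{equation}\label{eq:induced}
\Bl(x\otimes g,y\otimes h)=g^{-1}\,\Bl_K(x,y)(a)\,h.
\end{equation}

\item[4.] \cite[Section 2]{CHL09} The von Neumann invariant $\rho(Y,\phi)$ of a connected $Y$ depends only on $\ker\phi$. If $\phi$ is defined on a compact oriented $4$-manifold $X$, then $\rho(\partial X,\phi)=\sigma^{(2)}(X,\phi)-\sigma(X)$. If $\partial X$ is $\K$-acyclic and $H_2(X;\K)$ has an isotropic subspace of half dimension, then $\sigma^{(2)}(X,\phi)=0$. For the abelianization of $\pi_1(M_K)$ the invariant is $\rho_0(K)$, the average of the Levine--Tristram signatures.

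\item[5.] \cite[Lemmas 2.3, 2.5]{CHL09} For a satellite $R(K)$ of any winding number, there is a cobordism $E$ from $M_{R(K)}$ to $M_{\wt R}\sqcup M_K$. It is homotopy equivalent to $M_{\wt R}\cup M_K$, with $\alpha$ identified to a meridian of $K$. The map $\pi_1(M_{R(K)})\to\pi_1(E)$ is onto, and its kernel is normally generated by the longitude of $K$. Connected sum is the case in which $\alpha$ is a meridian.
\end{itemize}
\end{prop}

For a doubling operator there is a standard isometry $\cA(R(K))\cong\cA(\wt R)$. It takes the meridian of the companion, which we also call $\alpha$, to the axis.

\subsection{$(n,\G)$-bordisms}

The next definition is a variant of the bordisms of \cite{CHL09,CHL}. Depth is measured in the kernel of a coefficient system, and nothing is assumed about ordinary homology.

\begin{defn}\label{def:bordism}
Let $n\geq1$ and let $\G$ be PTFA. An \textbf{$(n,\G)$-bordism} is a compact connected oriented smooth $4$-manifold $X$ with a homomorphism $\phi:\pi_1(X)\to\G$, whose kernel we call $N$, such that
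\begin{itemize}
\item[1.] $\partial X$ is a non-empty union of zero surgeries on knots, and $\phi$ is non-trivial on each;
\item[2.] $H_1(X;\K)=0$;
\item[3.] $\chi(X)=2r$, and the interior of $X$ contains closed connected oriented surfaces $L_1,D_1,\dots,L_r,D_r$, embedded with trivial normal bundles, whose only intersections are one transverse point in each $L_i\cap D_i$;
\item[4.] $\pi_1(L_i)$ maps into $N^{(n)}$ and $\pi_1(D_i)$ maps into $N^{(n-1)}$.
\end{itemize}
A boundary component $M_K$ is \textbf{cyclic with label $a$} if, for some base path, $\phi$ factors through $H_1(M_K)$ and sends the meridian to $a$.
\end{defn}

A label may be replaced by any conjugate. Since $\partial X$ is $\K$-acyclic, duality shows that $H_*(X;\K)$ is concentrated in degree two, where it has dimension $2r$. The surfaces lift to the $\G$-cover. Their lifts have a hyperbolic intersection matrix, so they form a basis of $H_2(X;\K)$.

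\begin{lem}\label{lem:moves}
The following operations can be performed within the class of $(n,\G)$-bordisms.
\begin{itemize}
\item[1.] Replace a cyclic component $M_{K\#K'}$ by $M_K\sqcup M_{K'}$, all three with the same label.
\item[2.] Do the reverse, where $M_K$ and $M_{K'}$ lie in one bordism or in two.
\item[3.] Replace a cyclic component $M_K$ by $M_{K'}$ with the same label, where $K'$ is concordant to $K$.
\item[4.] Replace $\pm M_{R(K)}$ by $\pm(M_{\wt R}\sqcup M_K)$, provided $\phi$ has non-trivial abelian image on the exterior of $K$. The new component $M_K$ is cyclic with label $\phi(\alpha)$.
\end{itemize}
One may also enlarge $\G$ to any PTFA group containing it.
\end{lem}

\begin{proof}
Regard $\phi$ as a principal $\G$-bundle. In each case attach a cobordism: either $\pm E$, or the zero surgery on a concordance. In the first three cases the cobordism has $H_1=\Z$, generated by any of the meridians, and the bundle over a cyclic component is determined by its label. So the bundle extends. In the fourth case it extends because $\phi$ kills the longitude of $K$.

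By Proposition~\ref{prop:known} each cobordism is $\K$-acyclic, and it is attached along $\K$-acyclic $3$-manifolds. Hence conditions 2 and 3 persist, with the same surfaces. Condition 4 persists because the old kernel maps into the new one. The last assertion follows by extension of scalars.
\end{proof}

The next lemma, and its proof, are modeled on \cite[Theorem 4.4]{COT} and \cite[Theorem 6.3]{CHL09}.

\begin{lem}\label{lem:isotropy}
If $X$ is an $(n,\G)$-bordism and $x\in H_1(\partial X;\Q\G)$ maps to zero in $H_1(X;\Q\G)$, then $\Bl(x,x)=0$.
\end{lem}

\begin{proof}
Write $x=\partial u$ with $u\in H_2(X,\partial X;\Q\G)$. Subtract from $u$ a $\K$-chain in $\partial X$ with the same boundary, obtaining $\hat u\in H_2(X;\K)$. The intersection number of that chain with a push-off of $x$ computes the linking form, so $\Bl(x,x)=\pm\hat u\cdot\hat u$ modulo $\Q\G$. The intersection numbers of $\hat u$ with the lifts of $L_i$ and $D_i$ equal those of $u$, so they lie in $\Q\G$. Therefore $\hat u$ is a $\Q\G$-combination of these lifts, and $\hat u\cdot\hat u\in\Q\G$.
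\end{proof}

We now extend the coefficient system by one step. Let $Z$ be a union of components of $\partial X$, let $*$ be the base point, and put
$$
A_Z=H_1(X,*;\Q\G)\big/\operatorname{im}H_1(Z;\Q\G),\qquad \G_Z=\G\ltimes A_Z .
$$
Lifting loops to the $\G$-cover defines a crossed homomorphism $\pi_1(X)\to A_Z$. Together with $\phi$ it gives a homomorphism $\phi_Z:\pi_1(X)\to\G_Z$, as in the Magnus embedding. The group $\G_Z$ is PTFA. The restriction of $\phi_Z$ to $N$ is the natural map $N\to H_1(X;\Q\G)\to A_Z$.

\begin{lem}\label{lem:extend}
Let $X$ be an $(n,\G)$-bordism.
\begin{itemize}
\item[1.] On each component of $Z$, the maps $\phi$ and $\phi_Z$ have the same kernel.
\item[2.] If $x\in H_1(\partial X-Z;\Q\G)$ maps to zero in $A_Z$, then $\Bl(x,x)=-\Bl(z,z)$ for some $z\in H_1(Z;\Q\G)$.
\item[3.] If $n\geq2$, then $(X,\phi_Z)$ is an $(n-1,\G_Z)$-bordism.
\item[4.] $\rho(\partial X,\phi_Z)=\rho(\partial X,\phi)$.
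\end{itemize}
\end{lem}

\begin{proof}
Part 1 is immediate from the description of $\phi_Z$ on $N$. For part 2, note that $H_1(X;\Q\G)$ injects into $H_1(X,*;\Q\G)$. So some $x+z$ dies in $H_1(X;\Q\G)$. Apply Lemma~\ref{lem:isotropy}, using that distinct components are orthogonal.

By Proposition~\ref{prop:known}(2), $H_1(X;\K\G_Z)=0$. Also $N^{(1)}\subset\ker\phi_Z$. This proves part 3.

For every $n\geq1$, the same two facts show that $H_2(X;\K\G_Z)$ has dimension $2r$ and that the $L_i$ lift to the $\G_Z$-cover. Give $X$ a handle structure without $4$-handles. Consider the map
$$
C_3(X;\Q\G_Z)\oplus(\Q\G_Z)^r\to C_2(X;\Q\G_Z)
$$
given by the boundary operator and by cycles representing these lifts. Its reduction to $\Q\G$ is injective, since $H_3(X;\K\G)=0$ and the $L_i$ are independent in $H_2(X;\K\G)$. So it is injective, and the $L_i$ are independent over $\K\G_Z$ too. Over both skew fields they span an isotropic subspace of half dimension. Both sides of part 4 therefore equal $-\sigma(X)$.
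\end{proof}

\subsection{The subgroups $\cN_n$}

Fix a set $\cB$ of knots that is closed under $K\mapsto-K$. It will contain the pattern knots. A \textbf{split group} is a group $\G=\La\ltimes A$, where $\La$ is PTFA and $A$ is a countable $\Q\La$-module. We write $A$ additively as a module and multiplicatively as a subgroup of $\G$. Two non-trivial elements $g,h\in\G$ are \textbf{related} if a conjugate of $\langle g\rangle$ meets $\langle h\rangle$ non-trivially. This is an equivalence relation.

\begin{defn}\label{def:N}
For $n\geq1$, a knot $K$ lies in $\cN_n$ if there are a split group $\G=\La\ltimes A$ and an $(n,\G)$-bordism with the following boundary. One component is $M_K$, cyclic with a label $a\in A$. Every other component is either
\begin{itemize}
\item \textbf{basic}: the zero surgery on a knot in $\cB$; or
\item \textbf{remote}: cyclic, with a label unrelated to $a$.
\end{itemize}
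\end{defn}

\begin{prop}\label{prop:subgroup}
The $\cN_n$ form a decreasing sequence of subgroups of $\cC$. The subgroup $\cN_n$ contains $\cF_{n.5}$, the knots of $\cB$, and $K-K^r$ for every $K$.
\end{prop}

\begin{proof}
Clearly $\cN_{n+1}\subset\cN_n$. Membership depends only on the concordance class, by Lemma~\ref{lem:moves}(3). An $(n.5)$-solution \cite[Definition 2.3]{CHL}, with the abelianization map to $\Z\subset\Q$, is an $(n,\Q)$-bordism with connected boundary. So $\cF_{n.5}\subset\cN_n$. Reversing the orientation of a bordism shows that $\cN_n$ is closed under inverses.

The product $M_K\times[0,1]$ shows that $\cB\subset\cN_n$. For arbitrary $K$, consider this product over $\Z\ltimes\Q$, where the generator of $\Z$ acts by $-1$ and the meridian maps to $1\in\Q$. The label is conjugate to its inverse. So the two boundary components can be merged to give $M_{K\#-K^r}$.

For sums, suppose $K\in\cN_n$ via $(\La\ltimes A,a)$ and $K'\in\cN_n$ via $(\La'\ltimes A',a')$. Embed both groups in the split group
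$$
(\La\times\La')\ltimes(A\otimes_\Q A'),
$$
using $x\mapsto x\otimes a'$ on $A$ and $x'\mapsto a\otimes x'$ on $A'$. Now $M_K$ and $M_{K'}$ both have label $a\otimes a'$, so they can be merged.

It remains to check that remote components stay remote. Let $\mu\in\La\ltimes A$ be unrelated to $a$. If $\mu\notin A$, then its image in $\La\times\La'$ has infinite order, so it is unrelated to $a\otimes a'$. If $\mu\in A$, then its conjugates in the large group are the elements $\mu\lambda\otimes a'\lambda'$. Such an element is a rational multiple of $a\otimes a'$ only if $\mu\lambda\in\Q a$, which is excluded. The second bordism is treated in the same way.
\end{proof}

\section{Separating torsion in higher-order Alexander modules}\label{sec:algebra}

Throughout this section $\G$ is PTFA, $p\geq3$ is a prime, and
$$
\delta(t)=(p-1)t-p .
$$

\subsection{Series expansions}

We use Malcev--Neumann series over a one-sided ordering, as in \cite{Du}. Fix a series of normal subgroups $\G=\G_0\supset\dots\supset\G_s=1$ with torsion-free abelian quotients, and order each quotient. For $g\neq h$, let $i$ be the largest index with $g^{-1}h\in\G_i$. Declare $g<h$ if $g^{-1}h$ is positive in $\G_i/\G_{i+1}$. This is a left-invariant total order.

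Let $\Q((\G))$ be the \emph{left} $\Q\G$-module of formal sums $\sum c_gg$ with well-ordered support. It is torsion-free. Indeed, let $0\neq u\in\Q\G$, and let $g_0$ be the least element in the support of $\xi\neq0$. Then the least of the elements $kg_0$, for $k$ in the support of $u$, occurs in $u\xi$. By the Ore condition, $\Q((\G))$ therefore embeds in $\K\otimes_{\Q\G}\Q((\G))$. We say that $x\in\K$ has \textbf{expansion} $\xi\in\Q((\G))$ if $x\otimes1=1\otimes\xi$. Expansions are unique when they exist, and they respect left $\Q\G$-linear combinations.

For example, let $f\in\Q(t)$ and $\mu,g\in\G$ with $\mu\neq1$. The sequence $\mu^kg$ is strictly monotone in $k$. Write $f=\sum c_kt^k$, as a Laurent series in $t$ if the sequence increases and in $t^{-1}$ if it decreases. Clearing the denominator shows that
\begin{equation}\label{eq:expansion}
f(\mu)g\quad\text{has expansion}\quad\sum c_k\mu^kg .
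\end{equation}

\begin{defn}
Let $1\neq e\in\G$. Let $\cJ_e$ be the set of $x\in\K$ such that, for every $g\in\G$, the element $xg$ has an expansion whose coefficients on $\langle e\rangle$ have a common denominator. Let $\cI_e\subset\cJ_e$ be the set of those $x$ for which, for every $g$, only finitely many of these coefficients are non-zero.
\end{defn}

Both sets are right $\Q\G$-submodules of $\K$ containing $\Q\G$. So it makes sense to ask whether a value of a Blanchfield form lies in one of them.

\begin{lem}\label{lem:support}\
\begin{itemize}
\item[1.] If $\mu\neq1$ and $\langle\mu\rangle\cap\langle e\rangle=1$, then $f(\mu)\in\cI_e$ for all $f\in\Q(t)$. Hence the Blanchfield form of a cyclic component with label unrelated to $e$ takes its values in $\cI_e$.
\item[2.] If $f\in\Q(t)$ and $f(e)\in\cI_e$, then $f\in\Q[t^{\pm1}]$.
\item[3.] If $u\in\Q\G$ and $\delta(e)^{-1}u\in\cJ_e$, then $u\in\delta(e)\Q\G$.
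\end{itemize}
\end{lem}

\begin{proof}
In part 1, each coset $\langle\mu\rangle g$ meets $\langle e\rangle$ at most once, so \eqref{eq:expansion} gives the first claim. The second follows from \eqref{eq:induced}, since $g^{-1}f(\mu)h=f(g^{-1}\mu g)g^{-1}h$. Part 2 is immediate from \eqref{eq:expansion}.

For part 3, write $u=\sum u_i(e)g_i$ with the cosets $\langle e\rangle g_i$ distinct. The coefficients of $\delta(e)^{-1}ug_i^{-1}$ on $\langle e\rangle$ are those of a Laurent expansion of $u_i/\delta$. Suppose $\delta$ does not divide $u_i$. Then these coefficients eventually form a non-zero geometric progression with ratio $(p-1)/p$ or $p/(p-1)$, so they have no common denominator.
\end{proof}

\begin{lem}\label{lem:fibered}
If $K$ is fibered and $\phi:\pi_1(M_K)\to\G$ is non-trivial, then the Blanchfield form of $(M_K,\phi)$ takes its values in $\cJ_e$ for every $e\neq 1$.
\end{lem}

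\begin{proof}
Let $X_K$ be the exterior, and let $\mu$ denote both a meridian and its image in $\G$. Let $H$ be the image of $\phi$ and put $H'=[H,H]$. Since $X_K$ is a mapping torus, the chain complex of $(X_K,\mu)$ is equivalent to a square matrix
$$
B=I-\mu T,\qquad T\in GL_d(\Z H'),
$$
from degree two to degree one. Here $T$ comes from the Fox Jacobian of the monodromy.

A functional $\Bl(x,-)$ is given by a class in $H^1(M_K;\K/\Q\G)$. The group $H^1(\mu;\K/\Q\G)$ vanishes, because $\mu\neq1$ and $\K/\Q\G$ is divisible. So the restriction of this class to $X_K$ comes from $H^1(X_K,\mu;\K/\Q\G)$. It is thus represented by a row vector $wB^{-1}$ with $w$ over $\Q\G$. As $H_1(X_K;\Q\G)$ maps onto $H_1(M_K;\Q\G)$, every value of $\Bl$ has the form $wB^{-1}v$ with $w,v$ over $\Q\G$. It now suffices to show that, for each $g\in\G$, the entries of $B^{-1}g$ have integral expansions.

Let $i$ be the largest index with $H\subset\G_i$. Then $H'\subset\G_{i+1}$ and $\mu\notin\G_{i+1}$. For $h,h'\in H'$ we have
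$$
(\mu^khg)^{-1}(\mu^lh'g)\equiv(g^{-1}\mu g)^{l-k}\pmod{\G_{i+1}}.
$$
So the sets $\mu^kH'g$ either increase strictly with $k$ or decrease strictly with $k$. The entries of $(\mu T)^kg$ are integral, with finite support in $\mu^kH'g$. Hence one of the series $\sum_{k\geq0}(\mu T)^kg$ and $-\sum_{k<0}(\mu T)^kg$ has well-ordered support. Left multiplication by $B$ takes it to $gI$, so it is the required expansion.
\end{proof}

\subsection{Entropy}

For non-fibered knots we use algebraic entropy, which goes back to Peters \cite{Pe}. Its relation to Mahler measure and to determinants (see \cite{LT}) motivates the next two lemmas, but we prove them directly.

Since $\G$ is solvable, we may fix non-empty finite sets $F_k\subset\G$ with $|SF_k|/|F_k|\to1$ for every non-empty finite $S\subset\G$. For finite subsets $E$ of a $\Q\G$-module $T$ and $F$ of $\G$, put $E\cdot F=\{\sum_{g\in F}x_gg\mid x_g\in E\}$. The \textbf{entropy} of $T$ is
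$$
h(T)=\sup_E\ \limsup_{k\to\infty}\frac{\log|E\cdot F_k|}{|F_k|}.
$$
It cannot increase on passing to a submodule or a quotient.

\begin{lem}\label{lem:upper}
If $K$ has a diagram with at most $m$ crossings, $m\geq1$, and $\phi:\pi_1(M_K)\to\G$ is non-trivial, then $h(H_1(M_K;\Q\G))\leq m\log(4m)$.
\end{lem}

\begin{proof}
Since $H_1(\mu;\Q\G)=0$, our module is a subquotient of $T=H_1(X_K,\mu;\Q\G)$. A Wirtinger presentation gives $T=\Q\G^d/B\,\Q\G^d$ with $d<m$. Here $B$ is a matrix over $\Z\G$, and the absolute values of all its coefficients sum to at most $4d$. Its augmentation is invertible, so $B$ is injective by Proposition~\ref{prop:known}(2).

Let $E\subset T$ be finite. After multiplying $E$ by a positive integer, lift it to $\Z[S]^d$, where $S\subset\G$ is a finite set containing $1$ and the supports of the entries of $B$. Give $V=\mathbb R[SF]^d$ the supremum norm. The subspace $W=B\,\mathbb R[F]^d$ has codimension $\kappa=d(|SF|-|F|)$. Each element of $E\cdot F$ is represented by an integral vector in $V$ of norm at most $C$, where $C$ does not depend on $F$.

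By the usual volume comparison, the ball of radius $C$ in $V/W$ is covered by at most $(2C+1)^\kappa$ unit balls. Lift their centers to vectors $w_i\in V$. Our representative then has the form $w_i+Bu+y$, with $u\in\mathbb R[F]^d$ and $\|y\|\leq1$. Subtract $Bu'$, where $u'$ is an integral vector nearest to $u$. This gives an integral representative within distance $2d+1$ of $w_i$. Therefore
$$
|E\cdot F|\leq(2C+1)^\kappa\,(4d+3)^{d|SF|}.
$$
Taking $F=F_k$ gives $h(T)\leq d\log(4d+3)\leq m\log(4m)$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $\G=\La\ltimes A$ be a split group and let $1\neq a\in A$. Every non-zero submodule of $T=\Q\G/\delta(a)\Q\G$ has entropy at least $\log p$.
\end{lem}

\begin{proof}
By Eisenstein's criterion $\delta(t^k)$ is irreducible for all $k\geq1$. So for $1\neq a'\in A$, the element $\delta(a')$ is irreducible in the group ring of each finitely generated subgroup of $A$ containing $a'$. These rings have unique factorization. It follows that $\mathfrak p=\delta(a)\Q A$ is a prime ideal, and that $\delta(a')\in\mathfrak p$ only if $\delta(a')$ generates $\mathfrak p$. Let $D=\Q A/\mathfrak p$, and let $\La_0\subset\La$ be the stabilizer of $\mathfrak p$. Then $T=\bigoplus_{\lambda\in\La}D\lambda$.

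A non-zero submodule contains an element whose component at $\lambda=1$ is non-zero. For $\lambda\notin\La_0$, right multiplication by $\delta(\lambda^{-1}a\lambda)$ preserves each summand, kills $D\lambda$, and is injective on $D\cdot1$. Repeating this, we find in the submodule a non-zero element $x$ of $T_0=\bigoplus_{\lambda\in\La_0}D\lambda$.

Now $T_0$ is a skew group ring of a left-ordered group over a domain, so it is a domain. Moreover $T$ is the direct sum of the translates of $T_0$ by right coset representatives of $\La_0$. Hence the annihilator of $x$ is exactly $\delta(a)\Q\G$.

By Gauss's lemma, applied on each coset $\langle a\rangle g$, a non-zero element of $\Z\G\cap\delta(a)\Q\G$ has a coefficient that is a non-zero multiple of $p$. So for $E=\{0,x,\dots,(p-1)x\}$, the sums defining $E\cdot F$ are distinct. Thus $|E\cdot F|=p^{|F|}$.
\end{proof}

\section{Relations among satellites: Cancellation}\label{sec:cancel}

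From now on $\cR$ is admissible. We take $\cB$ to contain $\pm\wt R$ for all $R\in\cR$, and to contain only finitely many non-fibered knots.

\begin{thm}\label{thm:cancel}
Let $n\geq1$, let $K_1,\dots,K_k$ be arbitrary knots, and suppose that
$$
\sum_{i=1}^k\epsilon_iR_i(K_i)\in\cN_{n+1},\qquad R_i\in\cR,\quad\epsilon_i=\pm1 .
$$
Then $\{1,\dots,k\}$ can be partitioned into singletons $\{i\}$ with $K_i\in\cN_n$, and pairs $\{i,j\}$ with $R_i=R_j$, $\epsilon_i=-\epsilon_j$ and $K_i-K_j\in\cN_n$.
\end{thm}

\begin{proof}
Choose an $(n+1,\G)$-bordism as in Definition~\ref{def:N}, with $\G=\La\ltimes A$ and label $a\in A$. Split its distinguished component into the pieces $\epsilon_iM_{R_i(K_i)}$, and call the result $X$. Choose base paths so that the meridian of each $R_i(K_i)$ maps to $a^{\pm1}$. Write $b_i=b_{R_i}$. By \eqref{eq:induced}, the axis of $R_i$ gives a class $\alpha_i\in H_1(\partial X;\Q\G)$ with
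$$
\Bl(\alpha_i,\alpha_i)=\epsilon_ib_i(a).
$$
Let $Z$ be the union of the remote components, and let $a_i$ be the image of $\alpha_i$ in $A_Z$. By Lemma~\ref{lem:support}(1), the Blanchfield form of $Z$ has values in $\cI_e$ whenever $e$ is related to $a$.

\medskip
\noindent\textbf{Step 1: each $a_i$ is non-zero.} Otherwise Lemma~\ref{lem:extend}(2) gives $b_i(a)\in\cI_a$. Then $b_i=0$ by Lemma~\ref{lem:support}(2), contrary to (a).

\medskip
\noindent\textbf{Step 2: if $i\neq j$ and $a_i,a_j$ are related in $\G_Z$, then $R_i=R_j$ and $\epsilon_i=-\epsilon_j$.} The hypothesis says that $a_i=c\,a_j\gamma$ in the module $A_Z$, for some non-zero $c\in\Q$ and some $\gamma\in\G$. Put $a'=\gamma^{-1}a\gamma\in A$. Applying Lemma~\ref{lem:extend}(2) to $\alpha_i-c\,\alpha_j\gamma$ gives
\begin{equation}\label{eq:pair}
\epsilon_ib_i(a)+\epsilon_jc^2b_j(a')\in\cI_e\quad\text{for every $e$ related to $a$.}
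\end{equation}
If $\langle a'\rangle\cap\langle a\rangle=1$, then $b_j(a')\in\cI_a$. Hence $b_i(a)\in\cI_a$, which was excluded in Step 1. So $a$ and $a'$ lie on one line in the rational vector space $A$. That is, $a=e^u$ and $a'=e^v$ for some $e\in A$ and non-zero integers $u,v$. Now \eqref{eq:pair} and Lemma~\ref{lem:support}(2) give
$$
\epsilon_ib_i(t^u)+\epsilon_jc^2b_j(t^v)=0\quad\text{in }\Q(t)/\Q[t^{\pm1}].
$$
By (b), $R_i=R_j$. The function $b_i(t^u)$ has $|u|$ times as many poles in $\mathbb C^*$ as $b_i(t)$, so $|u|=|v|$. Since $b_i$ is symmetric, $b_i(t^u)=b_i(t^v)\neq0$. Therefore $\epsilon_i+\epsilon_jc^2=0$, and the signs are opposite.

\medskip
\noindent\textbf{Step 3: descending one level.} Group the indices according to whether the $a_i$ are related. By Step 2 any two members of a class have opposite signs, so each class has at most two members.

By Lemma~\ref{lem:extend}(3), $(X,\phi_Z)$ is an $(n,\G_Z)$-bordism over the split group $\G\ltimes A_Z$. The group of the exterior of $K_i$ is normally generated by the axis, so it lies in $\ker\phi$. Hence $\phi_Z$ maps it into the abelian group $A_Z$, and does so non-trivially by Step 1. Use Lemma~\ref{lem:moves}(4) to replace each $\epsilon_iM_{R_i(K_i)}$ by a basic component $\epsilon_iM_{\wt R_i}$ and a cyclic component $\epsilon_iM_{K_i}$ with label $a_i^{\pm1}$. The old basic components are still basic. By Lemma~\ref{lem:extend}(1), the components of $Z$ are still cyclic. Their labels have infinite order modulo $A_Z$, so they are unrelated to every $a_i$.

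If $\{i\}$ is a class, this bordism shows that $\epsilon_iK_i\in\cN_n$. If $\{i,j\}$ is a class, then $c=\pm1$ in Step 2, so $a_i$ is conjugate to $a_j^{\pm1}$. After reversing $K_j$ if necessary, the two components have the same label and can be merged. Hence $K_i-K_j$ or $K_i-K_j^r$ lies in $\cN_n$. In either case $K_i-K_j\in\cN_n$, by Proposition~\ref{prop:subgroup}.
\end{proof}

\section{Relations among satellites: Nontriviality}\label{sec:nontrivial}

\subsection{The knots $S_j$}

Choose $m\geq1$ so that every non-fibered knot in $\cB$ has a diagram with at most $m$ crossings. Fix a prime $p>(4m)^m$, and let $\delta(t)=(p-1)t-p$. Let $Q$ be a doubling operator whose axis generates
$$
\cA(\wt Q)\cong\Q[t^{\pm1}]/\langle\delta(t)\delta(t^{-1})\rangle .
$$
The robust operator of \cite[Example 7.3]{CHL} with $k=p-1$ will do. Since the Blanchfield form is non-singular, the denominator of $b_Q$ is exactly $\delta(t)\delta(t^{-1})$.

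For a submodule $P\subset\cA(K)$, let $\phi_P$ be the quotient map of $\pi_1(M_K)$ whose kernel is the preimage of $P$ in the commutator subgroup. The module $\cA(\wt Q)$ has three proper submodules $P$. Let $V\subset\mathbb R$ be the rational span of the three numbers $\rho(M_{\wt Q},\phi_P)$.

By \cite[Proposition 2.6]{COT2} there are Arf invariant zero knots $J_1,J_2,\dots$ whose invariants $\rho_0(J_j)$ are independent over $\Q$. After discarding finitely many, we may assume that they are independent in $\mathbb R/V$. Put
$$
S_j=Q(J_j).
$$
This is the construction of \cite[Section 7]{CHL}, with the one extra requirement that $p$ be large. The knots $S_j$ lie in $\cF_1$, so $\rho_0(S_j)=0$. No proper submodule $P$ of $\cA(S_j)\cong\cA(\wt Q)$ contains the axis. So the additivity formula \cite[Lemma 2.3]{CHL09} gives, for each such $P$,
\begin{equation}\label{eq:fos}
\rho(M_{S_j},\phi_P)=\rho(M_{\wt Q},\phi_P)+\rho_0(J_j)\equiv\rho_0(J_j)\pmod V .
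\end{equation}

\subsection{Independence modulo all values of the operators}

\begin{thm}\label{thm:nontrivial}
Suppose $\sum c_jS_j+\sum\epsilon_iR_i(K_i)\in\cN_1$, where $c_j\in\Z$, $\epsilon_i=\pm1$, $R_i\in\cR$ and the $K_i$ are arbitrary knots. Then every $c_j$ is zero.
\end{thm}

\begin{proof}
Choose a $(1,\G)$-bordism as in Definition~\ref{def:N}, with label $a$. Split its distinguished component into $|c_j|$ copies of $\operatorname{sign}(c_j)M_{S_j}$ for each $j$, together with the pieces $\epsilon_iM_{R_i(K_i)}$. Call the result $X$. This time let $Z$ be the union of \emph{all} components other than these copies of $\pm M_{S_j}$.

Each component $Y$ of $Z$ has at least one of the following properties:
\begin{itemize}
\item[(i)] its Blanchfield form has values in $\cJ_a$;
\item[(ii)] $h(H_1(Y;\Q\G))<\log p$.
\end{itemize}
Indeed, remote components satisfy (i) by Lemma~\ref{lem:support}(1). Basic components satisfy (i) or (ii) by Lemmas~\ref{lem:fibered} and~\ref{lem:upper}. By \eqref{eq:induced}, a cyclic $M_{R_i(K_i)}$ has the same module and form as a cyclic $M_{\wt R_i}$ with the same label. So those two lemmas cover it as well.

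\medskip
\noindent\textbf{Claim.} For each copy of $\pm M_{S_j}$, the axis of $Q$ has non-zero image in $A_Z$.

\smallskip
Suppose not. By Lemma~\ref{lem:extend}(2), we have in $\K/\cJ_a$
$$
\pm b_Q(a)=\sum_{l=1}^s\Bl(z_l,z_l),\qquad z_l\in H_1(Y_l;\Q\G),
$$
where the components $Y_l$ satisfy (ii). Let $U_k\subset\K/\cJ_a$ be the sum of the images of the homomorphisms $\Bl(z_l,-)$ for $l\leq k$, with $U_0=0$. Then $b_Q(a)\in U_s$. Modulo $\Q[t^{\pm1}]$, the function $1/\delta(t)$ is a Laurent polynomial multiple of $b_Q(t)$. So $U_s$ contains the submodule $T$ generated by $\delta(a)^{-1}$. By Lemma~\ref{lem:support}(3),
$$
T\cong\Q\G/\delta(a)\Q\G\neq0 .
$$
Let $k$ be the least index with $T\cap U_k\neq0$. Then $T\cap U_k$ embeds in $U_k/U_{k-1}$, which is a quotient of $H_1(Y_k;\Q\G)$. So it has entropy less than $\log p$. This contradicts Lemma~\ref{lem:lower} and proves the Claim.

\medskip
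Now compare the two sides of $\rho(\partial X,\phi_Z)=\rho(\partial X,\phi)$, from Lemma~\ref{lem:extend}(4). On a component of $Z$ the two coefficient systems have the same kernel. So these components make equal contributions, which we never have to compute.

A copy of $\pm M_{S_j}$ contributes $\pm\rho_0(S_j)=0$ to the right side. It contributes $\pm\rho(M_{S_j},\phi_P)$ to the left side, where $P$ is the kernel of $\cA(S_j)\to A_Z$. By the Claim, $P$ is proper. So \eqref{eq:fos} gives $\sum c_j\rho_0(J_j)\in V$, and every $c_j$ vanishes.
\end{proof}

\section{Self-similarity}\label{sec:selfsimilar}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cH_0=\cC$ and
$$
\cH_{n+1}=\cN_{n+1}+\big\langle R(K)-R(K')\ \big|\ R\in\cR,\ K-K'\in\cH_n\big\rangle .
$$
These subgroups decrease, by induction. They satisfy $\cF_{n.5}\subset\cH_n$ by Proposition~\ref{prop:subgroup}. By construction each $R$ descends to $\cC/\cH_n\to\cC/\cH_{n+1}$, and $R(0)=0$. The subgroup $\cH_1$ is generated by $\cN_1$ and the knots $R(K)$. So property 2 is Theorem~\ref{thm:nontrivial}.

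In property 1 the domain is zero when $n=0$, so let $n\geq1$. Write $[R,K]$ for the generator indexed by $R$ and the class of $K$, with $[R,K]=0$ when $K\in\cH_n$. Suppose $\sum\epsilon_iR_i(K_i)\in\cH_{n+1}$. We can append terms $\pm(R(K)-R(K'))$, with $K-K'\in\cH_n$, so that the sum lies in $\cN_{n+1}$. This does not change $\sum\epsilon_i[R_i,K_i]$. Since $\cN_n\subset\cH_n$, Theorem~\ref{thm:cancel} shows that each term of this last sum vanishes or cancels against another.
\end{proof}

In particular, for all knots $K,K'$,
\begin{equation}\label{eq:shift}
R(K)-R(K')\in\cH_{n+1}\iff K-K'\in\cH_n .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
The rank is infinite by property 2. Descent, injectivity and the statement on distances follow from \eqref{eq:shift}. Finitely many distinct non-zero elements of $\overline\cC$ remain distinct and non-zero in some $\cC/\cH_n$. So property 1 gives the independence.
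\end{proof}

To compare with the solvable filtration we need
\begin{equation}\label{eq:continuity}
K-K'\in\cF_n\ \Longrightarrow\ R(K)-R(K')\in\cF_{n+1}.
\end{equation}
Every doubling operator maps $\cF_n$ into $\cF_{n+1}$ \cite[Proposition 2.7]{CHL}. The function $J\mapsto R(K'\#J)\#-R(K')$ is a doubling operator, with pattern knot $R(K')\#-R(K')$; compare \cite[Lemma 2.4]{CDR}. Applying it to $J=K-K'$ gives \eqref{eq:continuity}.

\begin{proof}[Proof of Corollary~\ref{cor:subgroup}]
Put $\cS_0=0$. Let $\cS_{d+1}$ be generated by the $S_j$ and the sets $R(\cS_d)$, $R\in\cR$. Then $\cS$ is the increasing union of the $\cS_d$.

Let $y\in\cS_{d+1}\cap\cH_{n+1}$, and write it in terms of the generators just listed. The coefficients of the $S_j$ vanish by property 2. By property 1, $y$ is then a sum of differences
$$
R(K)-R(K'),\qquad K,K'\in\cS_d,\quad K-K'\in\cH_n .
$$
Taking $n=d$, induction shows that $\cS_d\cap\cH_d=0$ for all $d$. So $\cS$ embeds in $\overline\cC$.

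Next, $\cS\subset\cF_1$. Induction on $n$, using the same description of $y$ and \eqref{eq:continuity}, gives $\cS\cap\cH_n\subset\cF_{n+1}$. Since $\cF_{n+1}\subset\cF_{n.5}\subset\cH_n$, the three intersections agree.

Finally, the listed knots generate $\cS$. In any relation among them, the coefficients of the $S_j$ vanish by property 2. The remaining coefficients vanish by Corollary~\ref{cor:quotient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coset}]
The coset $K+\cS$ injects into $\overline\cC$, so at most one of its elements maps to zero. Injectivity and independence therefore follow from Corollary~\ref{cor:quotient}.

If $R(L)-R(L')\in\cF_{(n+1).5}$, then \eqref{eq:shift} gives $L-L'\in\cS\cap\cH_n\subset\cF_{n.5}$. Conversely, if $L-L'\in\cS\cap\cF_{n.5}\subset\cF_{n+1}$, then $R(L)-R(L')\in\cF_{n+2}$ by \eqref{eq:continuity}.
\end{proof}

\section{Examples, and the limits of the theorem}\label{sec:examples}

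\begin{ex}\label{ex:infinite}
For an odd prime $q$, take the fibered ribbon knot $T_{2,q}\#-T_{2,q}$, with an axis that generates the summand $\cA(T_{2,q})$. Such a curve can be made unknotted by changing its crossings with itself. Let $b_q$ be the self-linking. For $u>0$, the poles of $b_q(t^u)$ in $\mathbb C^*$ are the numbers whose $u$th power is a primitive $2q$th root of unity. There are $u(q-1)$ of them, and the largest of their orders is $2qu$. These two integers determine $q$, so the operators form an infinite admissible set. Their Alexander polynomials are squares of cyclotomic polynomials, so no two are strongly coprime.
\end{ex}

\begin{ex}\label{ex:sharp}
Condition (c) cannot be deleted. For $k\geq1$, the pretzel knot $P(2k+1,-2k-1,2k+1)$ bounds a genus one surface made of two disks and three bands. Let $x_1$ run over the first and middle bands, and $x_2$ over the middle and last bands. Both curves are unknotted and have framing zero. The Alexander module is the sum of two cyclic modules, of orders $kt-(k+1)$ and $(k+1)t-k$, generated by the duals of these curves. So a meridian $\alpha$ of the middle band generates it.

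Tie a knot $T_k$ into the first band. The result is ribbon, because $x_2$ is unchanged. With axis $\alpha$ it defines a doubling operator $R_k$, and $b_{R_k}\neq0$. In $R_k(K)$ the curve $x_1$ has knot type $T_k\#K$, for a suitable orientation of $\alpha$. Hence $R_k(-T_k)$ is slice. If $T_k$ is not slice, then \eqref{eq:shift} shows that $\bigcap\cH_n\neq0$ for any filtration as in Theorem~\ref{thm:main} with $R_k\in\cR$.

Now let $T_1,T_2,\dots$ run through all knots. The polynomials are pairwise strongly coprime \cite[Example 4.10]{CHL}, so $\{R_k\}$ satisfies (a) and (b). But every knot is sent to zero by some $R_k$. Property 1 would then force $\cH_1=\cC$, contradicting property 2.
\end{ex}

\begin{rem}
Condition (c) plays no role if one wants only unnested satellites, as in \cite[Theorem 7.7]{CHL}. Let $R_1,R_2,\dots$ satisfy (a) and (b). Recursively, let $S^k$ be the knot $S_1$ for the set $\{R_1,\dots,R_k\}$, with $\pm S^1,\dots,\pm S^{k-1}$ included in $\cB$. Then the knots $R_{i_1}\circ\dots\circ R_{i_{n-1}}(S^k)$, with all $i_l\leq k$, are independent in $\cF_n/\cF_{n.5}$. To see this, take the largest $k$ occurring in a relation and use the corresponding filtration. The terms involving earlier knots lie in $\cH_n$, while those involving $S^k$ are independent modulo $\cH_n$.
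\end{rem}

\end{document}
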